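\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.}\ }

\title{The kernel of the Abel-Jacobi map without higher Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of M.~Saito's description of the kernel of the Abel-Jacobi map by an inductive limit of absolute Hodge cohomology groups. It applies with integral coefficients to any smooth proper complex variety and any codimension. Besides the formal properties of Deligne homology, it uses only resolution of singularities and the exponential sequence on a smooth projective variety. We also prove his two main applications to cycles of codimension $2$, without mixed Hodge modules or the decomposition theorem.
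\end{abstract}

\maketitle

\section*{Introduction}

For a smooth projective complex surface $X$ with $p_g(X)>0$, the Albanese map has a very large kernel, by a theorem of D.~Mumford [14]. For the remaining surfaces S.~Bloch [4] predicted:

\medskip\noindent
(0.1)\quad If $p_g(X)=0$, then $\CH_0(X)^0\to\Alb(X)$ has trivial kernel.

\medskip\noindent
(A proof is announced in [15]. Nothing below depends on it.) L.~Barbieri-Viale and V.~Srinivas [1] expressed this kernel by the Deligne cohomology of the generic point of $X$, and M.~Saito [17] extended their result to all dimensions and codimensions. His statement involves A.~Beilinson's absolute Hodge cohomology [2] and its polarizable variant, which are marked by $'$ and $''$, see (1.1). We keep the numbering of the theorems in [17].

\para{0.2.~Theorem.}
{\itshape For a smooth proper complex variety $X$ and an integer $p$, the Abel-Jacobi map fits into a canonical exact sequence
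\[
H_\cD^{2p-1}(X,\Z(p))\to\varinjlim_Y H_\cD^{2p-1}(X\setminus Y,\Z(p))''
\xrightarrow{\ \delta\ }\CH^p_{\hom}(X)\to J^p(X),
\]
in which $Y\subset X$ ranges over the closed subsets of pure codimension $p-1$. The same is true with $'$ in place of $''$, and, when $p=\dim X$, with ordinary Deligne cohomology.}

\medskip
As in [17], this is deduced from a statement about Weil divisors.

\para{0.3.~Theorem.}
{\itshape Let $Y$ be a purely $m$-dimensional variety, possibly singular and non-proper. Then the cycle map identifies $\CH_{m-1}(Y)$ with $H^\cD_{2m-2}(Y,\Z(m-1))''$ and with $H^\cD_{2m-2}(Y,\Z(m-1))'$, and also with $H^\cD_0(Y,\Z(0))$ when $m=1$.}

\medskip
The proof in [17] maps the localization sequence of higher Chow groups to that of Deligne homology. It rests on three results about a smooth open subvariety $U\subset Y$: the isomorphism $\Pic(U)=H^2_\cD(U,\Z(1))''$ of [16, 3.4], the isomorphism $\mathcal O(U)^*=H^1_\cD(U,\Z(1))$ of [8, 2.12], and the compatibility of the latter with the boundary maps ([10, 3.1], [17, 2.7]). The alternative route through the Bloch-Ogus spectral sequence, indicated in [17, 3.4], needs the same information at the generic point.

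We use none of these results. The boundary map of $Y$ factors through that of a smooth projective model $P$ of $Y$, and only its image matters. On $P$, exactness and the classical isomorphism $\Pic(P)=H^2_\cD(P,\Z(1))$ force this image to be the group of principal divisors. So neither the boundary map nor its source has to be computed, and (0.3) is read off from the single diagram (2.1.1).

Comparison with a resolution is a familiar device. It is used for homological equivalence of divisors by Bloch and Ogus [5, 7.3], and for Hodge classes in Borel-Moore homology by U.~Jannsen [11, 7.9]; see also [12, \S5] for $\ell$-adic analogues. The vanishing at the generic point obtained in (2.1) is proved for curves in the lemma of [1]. Working directly with limits of localization sequences, in place of the Gersten resolution, is the method of S.~Schreieder [18], who obtains a Betti analogue of (0.2) for the Griffiths group.

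The other two main theorems of [17] concern cycles of codimension $2$. Put
\[
T(X)=\Ker(\CH^2_{\hom}(X)\to J^2(X))\otimes\Q .
\]

\para{0.4.~Theorem.}
{\itshape Let $X$ be a connected smooth projective variety of dimension $n\ge2$ whose general linear surface sections have $p_g=0$ and satisfy {\rm(0.1)}. Then $\CH_0(X)^0\to\Alb(X)$ and $\CH^2_{\hom}(X)\to J^2(X)$ are isomorphisms.}

\para{0.5.~Theorem.}
{\itshape Let $f:X\to S$ be a surjective morphism of connected smooth proper varieties. Suppose that a general fiber $X_s$ is connected, with $h^{2,0}(X_s)=0$ and $T(X_s)=0$. Suppose also that either $H^1(X_s,\Q)=0$, or $S=\PP^1$ and $H^1(X,\Q)\to H^1(X_s,\Q)$ is bijective. Then $T(X)=f^*T(S)$.}

\medskip
In [17] the singular fibers of $f$ are controlled by the decomposition theorem for mixed Hodge modules, and (0.4) is derived from (0.5) by induction. Here the map $\delta$ lets us discard the singular fibers, after which the Leray-Hirsch argument suffices. We obtain (0.4) directly by the method of Bloch and Srinivas [6].

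Sect.~1 fixes the formalism and proves one lemma. Theorems (0.2--3) are proved in Sect.~2, and (0.4--5) in Sect.~3.

Varieties are reduced, separated and of finite type over $\C$. They may be reducible or empty. The group of $d$-cycles on $V$ is denoted by $Z_d(V)$. ``General'' means outside a countable union of proper closed subsets; this only weakens the hypotheses of (0.4--5).

\section*{1. Deligne homology and cycle maps}

\para{1.1.~Deligne homology} (see [2], [10, \S\S1--2]).
The Borel-Moore homology of a variety $V$ is computed by a complex $K$ of graded-polarizable integral mixed Hodge structures, with $H^{-i}K=H_i^\BM(V,\Z)$. By definition
\[
H_i^\cD(V,\Z(k))''=\Hom(\Z,K(-k)[-i])
\]
in the derived category of such structures. The group $H_i^\cD(V,\Z(k))'$ is defined by the same formula in the derived category of all mixed Hodge structures. The ordinary group $H_i^\cD(V,\Z(k))$ is $H^{-i-1}$ of the cone of $K_\Z(-k)\oplus F^{-k}K_\C\to K_\C$. Cohomology is defined likewise. Each of the three theories has the following standard properties.

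\smallskip
(a) Homology is covariant for proper morphisms and contravariant for open embeddings. A closed subset $E\subset V$ gives a long exact sequence
\[
\to H_i^\cD(E,\Z(k))\to H_i^\cD(V,\Z(k))\to H_i^\cD(V\setminus E,\Z(k))
\xrightarrow{\partial}H_{i-1}^\cD(E,\Z(k))\to,
\]
which is natural for these two operations and for enlarging $E$.

\smallskip
(b) $H_i^\cD(V,\Z(k))=H_\cD^{2n-i}(V,\Z(n-k))$ for $V$ smooth of pure dimension $n$.

\smallskip
(c) There is a natural exact sequence
\[
0\to J(H_{i+1}^\BM(V,\Z)(-k))\to H_i^\cD(V,\Z(k))\to\Gamma(H_i^\BM(V,\Z)(-k))\to0 .
\]
For the theories $'$ and $''$ we have $\Gamma(H)=\Hom(\Z,H)$ and $J(H)=\Ext^1(\Z,H)$, taken in the respective category. For the ordinary theory they are the kernel and cokernel of $H_\Z\to H_\C/F^0$.

\smallskip
In every case $J(\Z)=0$. The three functors $\Gamma$ agree in weights $\le0$, and the three functors $J$ agree in weights $<0$. Hence the three versions of $H_\cD^i(X,\Z(p))$ coincide if $X$ is smooth and proper and $i\le2p$.

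Fix an integer $d$. Until the end of Sect.~2 we work in either of the theories $'$ and $''$, or in the ordinary theory if $d=0$. We omit the primes and write
\[
A_j(V)=H^\cD_{2d+j}(V,\Z(d)).
\]

\para{1.2.~Lemma.}
{\itshape If $\dim E\le d$, then $A_0(E)=H^\BM_{2d}(E,\Z)(-d)=Z_d(E)$ and $A_{-1}(E)=0$.}

\pf
Put $H_j=H^\BM_{2d+j}(E,\Z)(-d)$. Choose a smooth open subset $E^\circ\subset E$ of pure dimension $d$ whose complement has dimension $<d$. The complement has no Borel-Moore homology in degrees $\ge2d-1$. So the restriction $H_j\to H^{-j}(E^\circ,\Z)$ is bijective for $j\ge0$ and injective for $j=-1$. Thus $H_1=0$, and $H_0=Z_d(E)$ is free of type $(0,0)$, so that $J(H_1)=J(H_0)=0$ and $\Gamma(H_0)=Z_d(E)$.

Since $H^1(E^\circ,\Z)$ is torsion-free with weights $\ge1$, we get $\Gamma(H_{-1})=0$ in the theories $'$ and $''$. If $d=0$, then $H_{-1}$ itself is zero. Now apply (1.1)(c). \qed

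\para{1.3.~Cycle map.}
Letting $E$ range over the closed subsets of $V$ of dimension $\le d$, we obtain the cycle map
\[
cl_V:Z_d(V)=\varinjlim_E A_0(E)\to A_0(V).
\]
The identification $A_0(E)=Z_d(E)$ is given by fundamental classes in Borel-Moore homology. It therefore commutes with proper push-forward and with restriction to open subsets [9, 19.1].

For $X$ smooth and proper of pure dimension $n$, and $p=n-d$, this is Deligne's cycle map $\CH^p(X)\to H_\cD^{2p}(X,\Z(p))$. It lifts the topological cycle class and induces the Abel-Jacobi map on $\CH^p_{\hom}(X)$, see [8, \S7], [10, \S1]. Thus
\begin{equation}
\Ker\bigl(\CH^p(X)\to H_\cD^{2p}(X,\Z(p))\bigr)=\Ker\bigl(\CH^p_{\hom}(X)\to J^p(X)\bigr).\tag{1.3.1}
\end{equation}
For divisors on a smooth projective variety $P$, the cycle map is the isomorphism
\begin{equation}
\Pic(P)=H^1(P^{\rm an},\mathcal O^*)=H^2_\cD(P,\Z(1))\tag{1.3.2}
\end{equation}
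given by GAGA and the exponential sequence.

\section*{2. Proof of the main theorems}

\para{2.1.~Proof of Theorem (0.3).}
Put $d=m-1$. Take a compactification $\overline Y$ of $Y$ and a birational morphism $\pi:P\to\overline Y$, where $P$ is smooth and projective, with one connected component for each irreducible component of $Y$.

Let $U$ range over the dense open subsets of $Y$ over which $\pi$ is an isomorphism, and put $G_j=\varinjlim_U A_j(U)$. Each $U$ is also a dense open subset of $P$. Both in $P$ and in $Y$, the complements of these $U$ are cofinal among the closed subsets of dimension $\le d$. By (1.2), the limit of the sequences (1.1)(a) is therefore a commutative diagram with exact rows
\begin{equation}
\begin{CD}
G_1@>{\partial_P}>>Z_d(P)@>{cl_P}>>A_0(P)@>>>G_0@>>>0\\
@| @VV{\rho}V @VVV @|\\
G_1@>{\partial_Y}>>Z_d(Y)@>{cl_Y}>>A_0(Y)@>>>G_0@>>>0,
\end{CD}\tag{2.1.1}
\end{equation}
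where $\rho$ is $\pi_*$ followed by restriction to $Y$.

By (1.3.2), $cl_P$ is surjective. Hence $G_0=0$, and $cl_Y$ is surjective. Moreover
\[
\Ker cl_Y=\im\partial_Y=\rho(\im\partial_P)=\rho(\Ker cl_P).
\]
By (1.3.2) again, $\Ker cl_P$ is generated by the divisors of nonzero rational functions $g$ on the components of $P$. These are also the nonzero rational functions on the components of $Y$, and $\rho(\dv_Pg)=\dv_Yg$ by [9, Prop.~1.4]. The cycles $\dv_Yg$ generate rational equivalence in $Z_{m-1}(Y)$ by definition. So $cl_Y$ induces an isomorphism $\CH_{m-1}(Y)\to A_0(Y)$. \qed

\para{2.2.~Proof of Theorem (0.2).}
If $p\le0$, then $Y$ is empty and $\CH^p_{\hom}(X)=0$. So let $p\ge1$. We may assume that $X$ is connected of dimension $n$. Put $d=n-p$, so that $Y$ has pure dimension $d+1$. By (0.3) and (1.1)(b), the long exact sequence of $Y\subset X$ reads
\begin{equation}
H_\cD^{2p-1}(X,\Z(p))\to H_\cD^{2p-1}(X\setminus Y,\Z(p))
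\xrightarrow{\partial}\CH_d(Y)\xrightarrow{cl_X}H_\cD^{2p}(X,\Z(p)).\tag{2.2.1}
\end{equation}
The outer terms are the ordinary Deligne cohomology groups, see (1.1). Every $d$-cycle on $X$ lies on some $Y$, and so does every rational equivalence between $d$-cycles. Hence $\varinjlim_Y\CH_d(Y)=\CH^p(X)$. Passing to the limit and using (1.3.1), we get the required sequence. The ordinary theory is allowed when $d=0$, that is, when $p=\dim X$. \qed

\section*{3. Applications to cycles of codimension two}

In this section cohomology has rational coefficients, and $H_\cD$, $\Gamma$, $J$ refer to the theory $''$. The functor $J$ is right exact [2]. We use the standard pull-backs and cup products in Deligne cohomology with supports on smooth varieties; they are compatible with (1.1)(a) and (c). On smooth proper varieties the cycle map commutes with pull-back, push-forward and products, and hence with correspondences. See [2], [8], [10].

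\para{3.1.~Correspondences} (after [6]).
Let $X,W$ be connected, smooth and proper, with $\dim X=n$. Let $\gamma\in\CH_n(X\times W)_\Q$ be supported on $D\times W$ for a divisor $D\subset X$. It lifts to $\widetilde D\times W$, where $\widetilde D$ is a projective resolution of $D$. So $\gamma^*:\CH^2(W)_\Q\to\CH^2(X)_\Q$ factors through $\Pic(\widetilde D)_\Q$, on which the cycle map is injective by (1.3.2). Therefore
\begin{equation}
\gamma^*T(W)=0.\tag{3.1.1}
\end{equation}

In particular, a birational morphism $\sigma:X\to X_0$ of smooth proper varieties induces an isomorphism $\sigma^*:T(X_0)\to T(X)$. Indeed, $\sigma_*\sigma^*=\mathrm{id}$, and $\sigma^*\sigma_*-\mathrm{id}$ is given by a correspondence supported on some $D\times X$.

\para{3.2.~Lemma.}
{\itshape Let $X$ be connected, smooth and projective, and let $V=X\setminus Z$ for a divisor $Z$. The map $\delta:H^3_\cD(V,\Q(2))\to T(X)$ of {\rm(0.2)} has the following properties.

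{\rm(i)} Its image contains every element of $T(X)$ that vanishes in $\CH^2(V)_\Q$.

{\rm(ii)} $\delta\pi_*=\pi_*\delta$ for a surjective, generically finite morphism $\pi:X'\to X$ from a connected smooth projective variety.

{\rm(iii)} $\delta(u\cup x|_V)=0$ for $u\in H^1_\cD(V,\Q(1))$ and $x\in H^2_\cD(X,\Q(1))$.

{\rm(iv)} If $f:X\to S$ is a surjection onto a smooth projective variety, and $Z=f^{-1}(\Sigma)$ for a divisor $\Sigma$, then $\delta f^*=f^*\delta$ on $H^3_\cD(S\setminus\Sigma,\Q(2))$.}

\pf
A cycle class vanishing on $V$ comes from $Z$, so (i) follows from (2.2.1). Assertion (ii) follows from (1.1)(a) and (1.3).

By (1.2), Deligne and Betti cohomology in degree $2q$, with coefficients $\Q(q)$ and supports of codimension $\ge q$, coincide. Hence cycle classes with supports commute with products and pull-backs whenever the resulting support has the expected codimension, because this holds in topology [9, 19.2].

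In (iii), $\partial u$ is the class of a $\Q$-divisor $D$ supported on $Z$. By exactness and (1.3.2), $D=0$ in $\Pic(X)_\Q$. Represent $x$ by a $\Q$-divisor $L$ with no component in $Z$. Then $\partial(u\cup x|_V)=\pm\partial u\cup x$ is the class of the cycle $\pm D\cdot L$ on $Z$, and this cycle is zero in $\CH^2(X)_\Q$.

In (iv), let $\alpha\in H^3_\cD(S\setminus\Sigma,\Q(2))$. By (0.3), $\partial\alpha$ is the class of a cycle $z$ on $\Sigma$. By Chow's moving lemma, $z$ is rationally equivalent on $S$ to a cycle $z'$ such that $f^{-1}(|z'|)$ has codimension $\ge2$. Enlarging $\Sigma$ does not affect $\delta$, so we may assume that this equivalence takes place on $\Sigma$. Then $\partial f^*\alpha=f^*\partial\alpha$ is the class of $f^*z'$. \qed

\para{3.3.~Proof of Theorem (0.5).}
By (3.1), the hypotheses and the conclusion are birationally invariant. So we may assume that $X$ and $S$ are projective.

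Let $\zeta\in T(X)$. Its restriction to a general fiber lies in $T(X_s)=0$. Since $f$ and $\zeta$ are defined over a countable field, a general pair $(X_s,\zeta|_{X_s})$ is identified with the geometric generic one by an isomorphism of ground fields. As the coefficients are rational, $\zeta$ vanishes on the generic fiber (cf.\ [4], [6]). It therefore vanishes on $V=f^{-1}(U)$ for some dense affine open $U\subset S$ over which $f$ is smooth. Put
\[
B=\{\alpha\in H^3_\cD(V,\Q(2)):\delta\alpha\in f^*T(S)\}.
\]
By (3.2)(i) it suffices to show that $B$ is the whole group. By (1.1)(c), this means that $B$ maps onto $\Gamma(H^3(V)(2))$ and contains $J(H^2(V)(2))$.

Since $H^2(X_s)$ has type $(1,1)$, its monodromy group preserves a lattice and a definite form, and is finite. Let $g:U'\to U$ be a connected finite \'etale cover that kills it. Put $V'=V\times_UU'$, with projection $f':V'\to U'$, and extend $V'\to V$ to $\pi:X'\to X$, where $X'$ is a smooth projective compactification of $V'$. The map $H^2(X')\to H^2(X_s)$ is surjective by the global invariant cycle theorem [7, 4.1.1]. Choose a Hodge substructure $M\subset H^2(X')$ mapping isomorphically onto $H^2(X_s)$; it is a sum of copies of $\Q(-1)$. Put $N=0$ if $H^1(X_s)=0$, and $N=H^1(X)$ otherwise. Then $H^2(U')\otimes N=0$, because $U'$ is an affine curve if $N\ne0$.

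The rows $q=0,1,2$ of the Leray spectral sequence of $f'$ are $H^*(U')$ tensored with $\Q$, $N$, $M$ respectively. They consist of products of global classes, so no differential leaves them. Differentials leaving the other rows land in total degree $\ge4$. Thus pull-back and cup product give an isomorphism and an exact sequence of mixed Hodge structures
\begin{gather}
H^2(U')\oplus(H^1(U')\otimes N)\oplus M\xrightarrow{\ \sim\ }H^2(V'),\tag{3.3.1}\\
0\to H^3(U')\oplus(H^1(U')\otimes M)\to H^3(V')\to H^3(X_s).\tag{3.3.2}
\end{gather}
The transfer $\pi_*:H^i(V')\to H^i(V)$ is a split surjection of mixed Hodge structures, and $\pi_*f'^*=f^*g_*$.

As $H^3(X_s)(2)$ is pure of weight $-1$, the sequence (3.3.2) gives
\[
\Gamma(H^3(V')(2))=\Gamma(H^3(U')(2))\oplus\bigl(\Gamma(H^1(U')(1))\otimes\Gamma(M(1))\bigr).
\]
Apply $\pi_*$ and lift the Hodge classes to Deligne cohomology by (1.1)(c). We see that $\Gamma(H^3(V)(2))$ is spanned by the images of $f^*H^3_\cD(U,\Q(2))$ and of the classes $\pi_*(u\cup x|_{V'})$, with $u\in H^1_\cD(V',\Q(1))$ and $x\in H^2_\cD(X',\Q(1))$. All of these lie in $B$ by (3.2)(ii)--(iv).

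Next, applying $\pi_*$ and the projection formula to (3.3.1), we get a surjection
\[
H^2(U)\oplus(H^1(U)\otimes N)\oplus H^2(X)\to H^2(V).
\]
It remains surjective after twisting by $\Q(2)$ and applying $J$. The first summand then maps into $B$ by (3.2)(iv), and the third is killed by $\delta$. If $N\ne0$, then $U\subset\PP^1$, so $H^1(U)(1)$ is a sum of copies of $\Q$ and
\[
J\bigl((H^1(U)\otimes N)(2)\bigr)=\Gamma(H^1(U)(1))\otimes J(H^1(X)(1)).
\]
The image of this group is spanned by products as in (3.2)(iii), so it also lies in $B$. \qed

\para{3.4.~Proof of Theorem (0.4).}
Fix a general surface section $Y$ and a smooth hyperplane section $C$ of $Y$. The linear spaces of codimension $n-2$ containing the one that cuts out $C$ form a $\PP^{n-2}$. The corresponding sections $Y_t$ cover $X$. Since $Y$ is one of them, a general $Y_t$ is smooth and has injective Albanese map. For such $t$ the map $\Alb(C)\to\Alb(Y_t)$ is surjective by the Lefschetz theorem, and hence so is $\CH_0(C)\to\CH_0(Y_t)$.

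Thus a general point of $X$ is rationally equivalent to a cycle on $C$. Any zero-cycle can be moved, along a suitable curve, to one supported at general points. So $\CH_0(C)\to\CH_0(X)$ is surjective, and therefore $\CH_0(Y)^0\to\CH_0(X)^0$ is surjective. Its composition with the Albanese map of $X$ is bijective, because $\Alb(Y)=\Alb(X)$ by the Lefschetz theorem. This proves the first assertion.

The rest is the argument of Bloch and Srinivas. By [6, Prop.~1], the surjectivity of $\CH_0(C)\to\CH_0(X)$ gives $\Delta_X=\gamma_1+\gamma_2$ in $\CH_n(X\times X)_\Q$, where $\gamma_1$ is supported on $D\times X$ for a divisor $D$, and $\gamma_2$ on $X\times C$. The map $\gamma_2^*$ factors through restriction to $C$, so it kills $\CH^2(X)_\Q$ and $H^3(X)$. Hence $\gamma_1^*$ is the identity on both groups.

On $H^3(X)$ it factors through the Gysin map $H^1(\widetilde D)(-1)\to H^3(X)$, which is therefore surjective. Then $\Pic^0(\widetilde D)\to J^2(X)$ is surjective, and so is the Abel-Jacobi map. By (3.1.1) we also have $T(X)=0$, so the kernel of the Abel-Jacobi map is torsion. As in [17], we conclude by the theorem of Bloch and Merkur'ev-Suslin that this map is injective on the torsion subgroup of $\CH^2_{\hom}(X)$ ([3, Prop.~3.7], [13, \S18]). \qed

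\begin{thebibliography}{99}

\bibitem{1} L.~Barbieri-Viale and V.~Srinivas, A reformulation of Bloch's conjecture, C.~R. Acad. Sci. Paris 321 (1995), 211--214.

\bibitem{2} A.~Beilinson, Notes on absolute Hodge cohomology, Contemp. Math. 55 (1986), 35--68.

\bibitem{3} S.~Bloch, Torsion algebraic cycles and a theorem of Roitman, Compositio Math. 39 (1979), 107--127.

\bibitem{4} S.~Bloch, Lectures on algebraic cycles, Duke Univ. Math. Series 4, Durham, 1980.

\bibitem{5} S.~Bloch and A.~Ogus, Gersten's conjecture and the homology of schemes, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 181--201.

\bibitem{6} S.~Bloch and V.~Srinivas, Remarks on correspondences and algebraic cycles, Amer. J. Math. 105 (1983), 1235--1253.

\bibitem{7} P.~Deligne, Th\'eorie de Hodge II, Publ. Math. IHES 40 (1971), 5--57.

\bibitem{8} H.~Esnault and E.~Viehweg, Deligne-Beilinson cohomology, in Beilinson's conjectures on special values of $L$-functions, Academic Press, Boston, 1988, pp.~43--92.

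\bibitem{9} W.~Fulton, Intersection theory, Springer, Berlin, 1984.

\bibitem{10} U.~Jannsen, Deligne homology, Hodge-$\cD$-conjecture, and motives, in Beilinson's conjectures on special values of $L$-functions, Academic Press, Boston, 1988, pp.~305--372.

\bibitem{11} U.~Jannsen, Mixed motives and algebraic $K$-theory, Lect. Notes in Math. 1400, Springer, Berlin, 1990.

\bibitem{12} U.~Jannsen, Equivalence relations on algebraic cycles, in The arithmetic and geometry of algebraic cycles, Kluwer, Dordrecht, 2000, pp.~225--260.

\bibitem{13} A.~S.~Merkur'ev and A.~A.~Suslin, $K$-cohomology of Severi-Brauer varieties and the norm residue homomorphism, Math. USSR Izv. 21 (1983), 307--340.

\bibitem{14} D.~Mumford, Rational equivalence of $0$-cycles on surfaces, J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem{15} OpenAI, Bloch's conjecture for surfaces with $p_g=0$, preprint, September 2026, github.com/openai/math.

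\bibitem{16} M.~Saito, Hodge conjecture and mixed motives I, Proc. Symp. Pure Math. 53 (1991), 283--303.

\bibitem{17} M.~Saito, Bloch's conjecture, Deligne cohomology and higher Chow groups, arXiv:math/9910113.

\bibitem{18} S.~Schreieder, Refined unramified cohomology of schemes, Compositio Math. 159 (2023), 1466--1530.

\end{thebibliography}
\end{document}
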